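\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newenvironment{Proof}[1][Proof]
 {\begin{trivlist}\item[]{\bf #1. }}{\mbox{}\hfill$\Box$\end{trivlist}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\phi}{\varphi}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\LARGE Transverse stability of periodic traveling waves\\[0.5ex]
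singles out the KP-II equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The periodic traveling waves of the KP-II equation are known to be
transversely spectrally stable. We prove that this property is
exceptional. For the generalized KP-II equation with an arbitrary smooth
nonlinearity, a periodic wave of any amplitude is transversely spectrally
stable if and only if the nonlinearity is a polynomial of degree at most
two on the range of the wave. With fractional, Benjamin-Ono, intermediate
long wave or Whitham dispersion, every regular single-crested nonlinear
wave is unstable. For the generalized KP-I equation with an analytic,
non-affine nonlinearity, almost every periodic wave is unstable. However,
the symmetric waves of the equations with odd defocusing powers are
stable at all amplitudes. In all cases, spectral instability implies
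nonlinear instability on a suitable torus.
\end{abstract}

\noindent{\bf Running head:} Periodic waves of equations of KP type

\tableofcontents

\section{Introduction}\label{s:1}

This paper is concerned with equations of Kadomtsev-Petviashvili (KP)
type,
\begin{equation}\label{e:kp}
\big(u_t+(f(u)-m(D)u)_x\big)_x=\sigma u_{yy},\qquad D=-i\partial_x,
\end{equation}
where $u(x,y,t)$ is real, $f\in C^\infty(\R)$, the symbol $m$ is real
and even, and $\sigma=\pm1$. For $m(k)=k^2$ this is the generalized KP
equation. If in addition $f(u)=u^2/2$, it is the integrable KP-I equation
($\sigma=1$, positive dispersion) or KP-II equation ($\sigma=-1$,
negative dispersion). Other nonlinearities and symbols arise, for
instance, for internal waves. Solutions independent of $y$ are provided
by the equation of Korteweg-de Vries (KdV) type
\begin{equation}\label{e:kdv}
u_t+(f(u)-m(D)u)_x=0,
\end{equation}
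and one asks whether its traveling waves are stable as solutions of
\eqref{e:kp}. For the KdV soliton the sign of $\sigma$ decides: negative
dispersion gives stability and positive dispersion gives instability
\cite{KP,APS,MT}.

Haragus \cite{H} examined this rule for small periodic waves of the KdV
equation. She proved their instability for the KP-I equation. For the
KP-II equation she proved their spectral stability under co-periodic
perturbations with long transverse wavelength. She also pointed to
generalized KP equations, large amplitudes and nonlinear instability as
further questions. In the integrable case the rule is now established at
every amplitude. Following the analysis by inverse scattering in
\cite{KSF}, instability for the KP-I equation was proved in \cite{HSS},
and Haragus, Li and Pelinovsky \cite{HLP} proved spectral stability for
the KP-II equation under all bounded perturbations.

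Much less is known without integrability. Johnson and Zumbrun \cite{JZ}
found an index whose sign gives a sufficient condition for co-periodic
instability in the generalized KP equation. Explicit waves of the
focusing cubic KP-I equation are treated in \cite{HSS}, and small waves
of nonlocal and related models in \cite{BKP,CFWX}. These results leave
open which periodic waves are stable, and in particular whether negative
dispersion is the reason for the stability found in \cite{HLP}.

We answer this question for $\sigma=-1$, with no restriction on the
amplitude. \emph{A periodic wave of the generalized KP-II equation is
transversely spectrally stable if and only if $f$ is a polynomial of
degree at most two on the range of the wave.} Thus the only stable
nonlinear waves are the cnoidal waves of \cite{HLP}, and an arbitrarily
small cubic term in $f$ makes every periodic wave unstable. The
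dispersion is equally rigid. For a class of nonlocal symbols which
contains $|k|^\alpha$, $0<\alpha<2$, and those of the intermediate long
wave and Whitham equations, every regular single-crested nonlinear wave
is unstable (Theorem~\ref{t:main}). Among all nonlinear equations
\eqref{e:kp} with $\sigma=-1$ and an increasing symbol, only the KP-II
equation has all its small periodic waves stable
(Corollary~\ref{c:only}).

The rule also fails for positive dispersion, but only on a thin set of
waves. For the generalized KP-I equation with analytic, non-affine $f$,
the stable waves lie in a proper analytic subset of the family of all
periodic waves. This subset need not be empty: for odd $f$, a symmetric
wave is stable if and only if the derivative of the period with respect
to the amplitude is nonnegative (Theorem~\ref{t:one}). For
$f(u)=-u^{2p+1}$, $p\geq1$, the symmetric waves of every amplitude are
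therefore stable for positive dispersion and unstable for negative
dispersion. All spectral instabilities lead to nonlinear ones
(Theorem~\ref{t:nl}).

The instability for $\sigma=-1$ comes from the limit in which the Floquet
exponent $\gamma$ tends to zero, where the analysis in \cite{H} is not
uniform. For a transverse wavenumber $\ell$, the mean mode has frequency
close to $-\ell^2/\gamma$. This can be tuned to any co-periodic frequency
of the one-dimensional problem while $\ell$ and $\gamma$ both tend to
zero. The two modes have opposite Krein signatures, so stability forces
their coupling to vanish. Since the co-periodic modes are complete, these
infinitely many conditions add up to identities for the profile. The
leading order determines $f$, and the next order constrains $m$.

Several tools are classical. We read Krein signatures from the slopes of
eigenvalue curves of a self-adjoint family, as in \cite{KM}, and we use
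the transverse wavenumber as an eigenvalue, as in \cite{RT1}. The idea
that the vanishing of resonant couplings characterizes integrable
equations goes back, for small amplitudes, to Zakharov and Schulman
\cite{ZS}.

Section~\ref{s:2} describes the waves and Section~\ref{s:3} the spectral
problem. Negative dispersion is treated in Sections~\ref{s:4} and
\ref{s:5}, positive dispersion in Section~\ref{s:6}, and nonlinear
instability in Section~\ref{s:7}. Section~\ref{s:8} lists what remains
open.

\section{Periodic traveling waves}\label{s:2}

\paragraph{The symbol}
Throughout the paper $m$ is real, even, continuous, and of class $C^2$ on
$(0,\infty)$. As $k\to\infty$, we assume either that
\begin{itemize}
\item[(a)] $C^{-1}k^\alpha\leq m(k)\leq Ck^\alpha$ for some $\alpha>0$;
or that
\item[(b)] $m(k)=O(k^{-\epsilon})$ for some $\epsilon>0$, in which case
we set $\alpha=0$.
\end{itemize}
In both cases we assume that $m'(k)$ and $m''(k)$ are $O(k^\alpha)$.

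We say that $m$ is of \emph{Bernstein type} if it is not constant and
\begin{equation}\label{e:bern}
m(k)=m(0)+\beta k^2+\int_0^\infty(1-e^{-\tau k^2})\,\nu(d\tau),
\end{equation}
with $\beta\geq0$ and a nonnegative measure $\nu$ on $(0,\infty)$.
Equivalently, the derivative of $s\mapsto m(\sqrt s)$ is completely
monotone and not identically zero. Examples are $|k|^\alpha$ with
$0<\alpha\leq2$, the intermediate long wave symbol
$k\coth k=1+\sum_{n\geq1}2k^2/(k^2+\pi^2n^2)$, and the Whitham symbol
$-(k^{-1}\tanh k)^{1/2}$ (see \cite{EW} for the last one).

\paragraph{The waves}
A \emph{periodic wave} is a solution $\phi(x-ct)$ of \eqref{e:kdv} with
$\phi$ smooth, nonconstant, and of minimal period $L$. Thus
\begin{equation}\label{e:prof}
m(D)\phi+c\phi-f(\phi)=b
\end{equation}
for a constant $b$. In case (b) we consider only \emph{regular} waves,
for which $f'(\phi)<c$ everywhere. For the Whitham equation this is the
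condition that the wave stays below the height at which a cusp forms
\cite{EW}. A wave is \emph{single-crested} if it is even and monotone on
$[0,L/2]$. When $m(k)=k^2$, the phase portrait of \eqref{e:prof} shows
that every periodic wave is single-crested after a translation.

We write $\ip vw=L^{-1}\int_0^Lv\overline w\,dx$, we denote by $\Pi$ the
projection onto functions with zero mean, and we set
\[
V=f'(\phi),\qquad V_0=\ip V1,\qquad W=\Pi V,\qquad \cL=m(D)+c-V.
\]
On $L$-periodic functions, $\cL:H^{\alpha/2}\to H^{-\alpha/2}$ is a
compact perturbation of a coercive operator. It is elliptic, with
principal part $m(D)$ in case (a) and $c-V$ in case (b). The usual
bootstrap shows that all eigenfunctions used below are smooth.
Differentiating \eqref{e:prof} gives $\cL\phi'=0$. The property of the
wave that we need is the following.
\begin{itemize}
\item[(H)] \it The profile $\phi$ is even, and the restriction of $\cL$
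to odd $L$-periodic functions is nonnegative, with kernel spanned by
$\phi'$.
\end{itemize}
It follows from a Perron-Frobenius argument (compare \cite{HJ} for
fractional dispersion).

\begin{Lemma}\label{l:H}
If $m$ is of Bernstein type, every single-crested wave satisfies
{\rm(H)}.
\end{Lemma}

\begin{Proof}
Identify odd periodic functions with functions on $(0,L/2)$. Then
$e^{-\tau D^2}$ is the Dirichlet heat semigroup, whose kernel is strictly
positive. By \eqref{e:bern}, replacing a real function $w$ by $|w|$ does
not increase $\ip{\cL w}w$. The bottom of the spectrum is at most $0$,
so it is an eigenvalue. If $w$ is a real eigenfunction for it, then $|w|$
is one too, and is therefore smooth. At a zero $x_0\in(0,L/2)$ of $w$,
the eigenvalue equation would read
\[
\beta|w|''(x_0)+\int_0^\infty(e^{-\tau D^2}|w|)(x_0)\,\nu(d\tau)=0.
\]
This is impossible if $\nu\neq0$. If $\nu=0$, a double zero of $|w|$ is
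excluded by uniqueness for ordinary differential equations. Hence no real
eigenfunction for the lowest eigenvalue vanishes in $(0,L/2)$. This
eigenvalue is then simple, and its eigenfunction is not orthogonal to
$\phi'$, which has constant sign. It is therefore equal to $0$.
\end{Proof}

\paragraph{Small waves}
Let $m$ be strictly increasing on $(0,\infty)$. For $u_0\in\R$ and
$k>0$, bifurcation from a simple eigenvalue gives even waves with mean
$u_0$ and period $2\pi/k$,
\begin{equation}\label{e:small}
\phi=u_0+\varepsilon\cos kx+O(\varepsilon^2),\qquad
c=f'(u_0)-m(k)+O(\varepsilon^2),
\end{equation}
whose $j$th harmonic is $O(\varepsilon^j)$. At $\varepsilon=0$ the
eigenvalues of $\cL$ on odd functions are $m(jk)-m(k)$, $j\geq1$. The
lowest is zero, simple and isolated. Since $\cL\phi'=0$, these waves
satisfy (H) for small $\varepsilon\neq0$.

\section{The spectral stability problem}\label{s:3}

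In the frame moving with the wave, the linearization of \eqref{e:kp} is
$(v_t-(\cL v)_x)_x=\sigma v_{yy}$. For
$v=e^{\lambda t+i\ell y+i\gamma x}w(x)$, with $w$ of period $L$ and
$\gamma\in(-\pi/L,\pi/L]$, we obtain $\lambda w=\cA(\ell,\gamma)w$, where
\[
\cA(\ell,\gamma)=iD_\gamma\cL(\gamma)+i\sigma\ell^2D_\gamma^{-1},\qquad
D_\gamma=D+\gamma,\qquad \cL(\gamma)=m(D_\gamma)+c-V.
\]
This operator acts in $L^2(\R/L\Z)$ if $\gamma\neq0$, and in the subspace
of functions with zero mean if $\gamma=0$. With domain $H^{1+\alpha}$ it
is elliptic and Fredholm of index zero. Moreover
$\Re\ip{\cA(\ell,\gamma)w}w=-\frac12\ip{V'w}w$, so
$\lambda-\cA(\ell,\gamma)$ is invertible for large $\Re\lambda$. Hence
the resolvent is compact. The eigenvalues are isolated and depend
continuously on $\ell$, and on $\gamma\neq0$. We call an eigenvalue
\emph{unstable} if its real part is positive.

\begin{Definition}
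A periodic wave is \emph{transversely spectrally stable}, or simply
\emph{stable}, if none of the operators $\cA(\ell,\gamma)$ has an
unstable eigenvalue. Otherwise it is \emph{unstable}. Perturbations are
called \emph{periodic} if $\gamma=0$ and \emph{non-periodic} if
$\gamma\neq0$.
\end{Definition}

An unstable eigenvalue at $\ell=0$ persists for small $\ell$, so it is
enough to consider $\ell\neq0$. For $m(k)=k^2$, Floquet theory identifies
this notion with the stability under localized or bounded perturbations
used in \cite{H,HLP}.

\paragraph{A self-adjoint formulation}
With $\lambda=i\omega$ and $w=D_\gamma u$, the eigenvalue problem becomes
\begin{equation}\label{e:H}
\cH(\omega,\gamma)u=\kappa u,\qquad
\cH(\omega,\gamma)=D_\gamma\cL(\gamma)D_\gamma-\omega D_\gamma,\qquad
\kappa=-\sigma\ell^2.
\end{equation}
Instability means $\Im\omega<0$. For fixed $\gamma$, the operators
$\cH(\omega,\gamma)$ form a self-adjoint holomorphic family with domain
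$H^{2+\alpha}$ and compact resolvent. By Rellich's theorem
\cite[Theorem VII.3.9]{K}, their eigenvalues and an orthonormal basis of
eigenfunctions are given by real-analytic functions $\kappa(\omega)$ and
$u(\omega)$ of $\omega\in\R$. We call these \emph{branches}. They satisfy
\begin{equation}\label{e:slope}
\kappa'(\omega)=-\ip{D_\gamma u(\omega)}{u(\omega)}.
\end{equation}
No branch is constant, because for fixed real $\kappa$ the values of
$\omega$ for which \eqref{e:H} has a nonzero solution are isolated.

\begin{Lemma}\label{l:crit}
Let $\kappa$ be a branch and let $\kappa'(\omega_0)=0$, with
$\omega_0\in\R$.
\begin{enumerate}
\item If $\sigma\kappa(\omega_0)<0$, then $\cA(\ell,\gamma)$ has an
unstable eigenvalue for values of $\ell^2$ arbitrarily close to
$|\kappa(\omega_0)|$.
\item If $\sigma=-1$, $\kappa(\omega_0)=0$ and $\kappa''(\omega_0)\leq0$,
then $\cA(\ell,\gamma)$ has an unstable eigenvalue for all small
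$\ell\neq0$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
The branch and the identity \eqref{e:H} extend to complex $\omega$ near
$\omega_0$. There is a local holomorphic coordinate $\xi$, real and
increasing on the real axis, in which $\kappa=\kappa(\omega_0)\pm\xi^p$
with $p\geq2$. For (i), take $\xi=re^{-i\pi/p}$ with $r>0$ small. Then
$\kappa$ is real and $\Im\omega<0$. For (ii), the same choice gives
$\kappa=r^p$ if the sign is negative. If the sign is positive, then
$p\geq3$, and we take $\xi=re^{-2i\pi/p}$.
\end{Proof}

\section{Negative dispersion: periodic perturbations}\label{s:4}

In this section $\sigma=-1$ and (H) holds. We establish the two
properties of the co-periodic modes which drive the instability: they
have positive Krein signature, and they are complete unless the wave is
already unstable.

Let $X$ be the space of functions in $H^{\alpha/2}(\R/L\Z)$ with zero
mean. Let $\cL_+$ and $\cL_-$ be the restrictions of $\Pi\cL$ to the even
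and the odd functions in $X$. For $\omega\in\C$ we set
\[
E(\omega)=\{e\in X\;;\;\Pi\cL e=\omega D^{-1}e\}.
\]
This is the kernel of $\cA(0,0)-i\omega$.

\begin{Lemma}\label{l:sign}
If $\omega>0$, the form $\ip{D^{-1}e}e$ is positive definite on
$E(\omega)$.
\end{Lemma}

\begin{Proof}
The even and odd parts of $e\in E(\omega)$ satisfy
$\cL_\pm e_\pm=\omega D^{-1}e_\mp$. Hence
\[
\omega\ip{D^{-1}e}e=2\omega\Re\ip{D^{-1}e_+}{e_-}
=2\ip{\cL_-e_-}{e_-}\geq0.
\]
Equality implies $\cL_-e_-=0$, then $e_+=0$, and finally $e_-=0$.
\end{Proof}

\begin{Lemma}\label{l:alt}
At least one of the following properties holds.
\begin{enumerate}
\item The operator $\cA(\ell,0)$ has an unstable eigenvalue for all small
$\ell\neq0$.
\item Every smooth, even, $L$-periodic function which is orthogonal to
$E(\omega)$ for all $\omega>0$ is a linear combination of $1$ and $\phi$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
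Let $Z$ be the space of even functions $h\in X$ with $\ip h\phi=0$. For
$h\in Z$, the function $D^{-1}h$ is odd and orthogonal to $\phi'$. By
(H), the form
\[
\mathfrak q(h,\tilde h)=\ip{\cL_-^{-1}D^{-1}h}{D^{-1}\tilde h}
\]
is well defined, positive definite and compact on $Z$. Since $\cL_+$ is
coercive up to a compact operator, $\ip{\cL_+h}h+C\mathfrak q(h,h)$ is
coercive on $Z$ for large $C$. The spectral theorem for compact operators
gives real numbers $\nu_j$ and nonzero $h_j\in Z$, with dense span in
$Z$, such that $\ip{\cL_+h_j}h=\nu_j\mathfrak q(h_j,h)$ for all $h\in Z$.
This means that
\begin{equation}\label{e:hj}
\cL_+h_j=\nu_jD^{-1}\cL_-^{-1}D^{-1}h_j+\mu_j\Pi\phi
\end{equation}
for some $\mu_j\in\C$. If $\omega^2=\nu_j\neq0$, it follows that
\begin{equation}\label{e:ej}
h_j+\omega\cL_-^{-1}D^{-1}h_j+\mu_j\omega^{-1}D\phi\in E(\omega),
\end{equation}
and the even part of this function is $h_j$.

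If all $\nu_j$ are positive, a function as in (ii) is orthogonal to every
$h_j$, hence to $Z$, and (ii) holds. If some $\nu_j$ is negative, then
\eqref{e:ej} gives an unstable eigenvalue of $\cA(0,0)$, and (i) holds by
continuity.

It remains to show that (i) holds if some $\nu_j$ vanishes. Set
$\cH_0=\cH(0,0)$. We claim that there are $u\neq0$ and $z$ such that
\begin{equation}\label{e:uz}
\cH_0u=0,\qquad \cH_0z=Du,\qquad \ip z{Du}\geq0.
\end{equation}
Indeed, \eqref{e:hj} reads $\cL_+h_j=\mu_j\Pi\phi$. If $\mu_j\neq0$, take
$u=\Pi\phi$ and $z=\mu_j^{-1}D^{-1}h_j$, for which $\ip z{Du}=0$. If
$\mu_j=0$, take $u=D^{-1}h_j$ and $z=D^{-1}\cL_-^{-1}u$, for which
$\ip z{Du}=\mathfrak q(h_j,h_j)>0$.

Consider the branches $(\kappa_n,u_n)$ for $\gamma=0$ with
$\kappa_n(0)=0$. In what follows they are evaluated at $\omega=0$, and a
dot denotes $\partial_\omega$. Differentiating \eqref{e:H} gives
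$\cH_0\dot u_n-Du_n=\dot\kappa_nu_n$, hence
$\ip{Du_n}{u_{n'}}=-\dot\kappa_n\delta_{nn'}$. By \eqref{e:uz}, $Du$ is
orthogonal to $\ker\cH_0$. Therefore $u=\sum c_nu_n$, where the sum runs
only over branches with $\dot\kappa_n=0$. For these branches
$\cH_0\dot u_n=Du_n$, and a second differentiation gives
$\ddot\kappa_n\delta_{nn'}=-2\ip{\dot u_n}{Du_{n'}}$. Since
$z-\sum c_n\dot u_n\in\ker\cH_0$, we obtain
\[
\sum\ddot\kappa_n|c_n|^2=-2\ip z{Du}\leq0.
\]
One of these branches therefore satisfies the assumptions of
Lemma~\ref{l:crit}~(ii).
\end{Proof}

\section{Negative dispersion: non-periodic perturbations}\label{s:5}

We keep $\sigma=-1$. The main result of the paper is the following
classification.

\begin{Theorem}\label{t:main}
Let $\sigma=-1$, let $m$ be of Bernstein type, and let $\phi$ be a
single-crested periodic wave. Then $\phi$ is transversely spectrally
stable if and only if one of the following holds:
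\begin{enumerate}
\item $f$ is affine on the range of $\phi$;
\item $f$ is a quadratic polynomial on the range of $\phi$, and
$m(k)=m(0)+\beta k^2$.
\end{enumerate}
In particular, an arbitrary periodic wave of the generalized KP-II
equation is stable if and only if $f'''$ vanishes on its range.
\end{Theorem}

It follows from necessary conditions which hold for any symbol. These
involve the function
\[
\chi(k)=km'(k)-2m(k),\qquad k\neq0.
\]

\begin{Theorem}\label{t:nec}
Let $\sigma=-1$, and let $\phi$ be a periodic wave satisfying {\rm(H)}.
If $\phi$ is stable, then
\begin{enumerate}
\item $f$ is a polynomial of degree at most two on the range of $\phi$;
\item if this degree is two, $\chi$ takes the same value at all nonzero
wavenumbers present in the Fourier series of $\phi$.
\end{enumerate}
If one of these conditions fails, unstable eigenvalues occur for
arbitrarily small $\ell\neq0$.
\end{Theorem}

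\subsection{Separation of the mean mode}

Assume (H), let $\gamma\neq0$ be small, and write $D_\gamma u=\eta+v$
with $\eta\in\C$ and $v\in X$. We apply $D_\gamma^{-1}$ to \eqref{e:H}
and separate the mean. This gives the equivalent system
\begin{align}
\cT(\omega,\gamma,\kappa)v&=\eta W,\label{e:osc}\\
\kappa\eta&=-\gamma\omega\eta
+\gamma^2\big((m(\gamma)+c-V_0)\eta-\ip vW\big),\label{e:mean}
\end{align}
where
\[
\cT(\omega,\gamma,\kappa)=\Pi\cL(\gamma)-\omega D_\gamma^{-1}
-\kappa D_\gamma^{-2}:X\to X^*.
\]
These operators are Fredholm of index zero, and Hermitian for real
parameters. They are regular at $\gamma=0$, because they act on nonzero
Fourier modes only. With $\cT_0(\omega)=\cT(\omega,0,0)$, we have, in
operator norm and for bounded $\omega$,
\begin{equation}\label{e:taylor}
\cT(\omega,\gamma,\kappa)=\cT_0(\omega)
+\gamma\big(m'(D)+\omega D^{-2}\big)-\kappa D^{-2}
+O(\gamma^2+|\gamma\kappa|).
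\end{equation}
For $\gamma<0$, formula \eqref{e:slope} becomes
\begin{equation}\label{e:slope2}
\kappa'(\omega)=\frac{|\eta|^2}{|\gamma|}-\ip{D_\gamma^{-1}v}v.
\end{equation}

Fix $\omega_*>0$ such that $E=E(\omega_*)=\ker\cT_0(\omega_*)$ is not
trivial. We denote by $v^\perp$ the component of $v$ which is
$L^2$-orthogonal to $E$. By the Fredholm property,
\begin{equation}\label{e:fred}
\|v^\perp\|_X\leq C\|\cT_0(\omega_*)v\|_{X^*}.
\end{equation}
In the next two lemmas we make the following stability assumption.
\begin{itemize}
\item[(S)] \it There is a sequence of negative $\gamma$ tending to $0$
for which $\cA(\ell,\gamma)$ has no unstable eigenvalue when
$0<\ell^2\leq3\omega_*|\gamma|$.
\end{itemize}
The first lemma says that the branch of the mean mode then passes through
the resonance at $\omega_*$.

\begin{Lemma}\label{l:pass}
Assume {\rm(S)}. There exist $\delta,C>0$ with the following property.
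For all sufficiently small $\gamma$ in the sequence and all real $\omega$
with $|\omega-\omega_*|\leq\delta$, the system
\eqref{e:osc}--\eqref{e:mean} has a solution with
\[
\eta=1,\qquad \|v\|_X\leq C|\gamma|^{-1/2},\qquad 0<\kappa\leq C|\gamma|.
\]
\end{Lemma}

\begin{Proof}
Suppose that $v$ solves \eqref{e:osc}, and that $|\omega-\omega_*|$,
$|\gamma|$ and $|\kappa|$ are at most $\delta$. Then \eqref{e:fred} gives
$\|v^\perp\|_X\leq C|\eta|+C\delta\|v\|_X$. By Lemma~\ref{l:sign}, if
$\delta$ is small there is $c_0>0$ such that
\begin{equation}\label{e:coer}
\ip{D_\gamma^{-1}v}v\geq c_0\|v\|_X^2-C|\eta|^2.
\end{equation}
We fix such a $\delta<\omega_*$ for which $\cT_0(\omega_*-\delta)$ is
invertible.

At $\omega=\omega_*-\delta$, and for small $\gamma$ and $\kappa$,
equation \eqref{e:osc} gives $v=\eta\cT^{-1}W$, with $\cT^{-1}$ uniformly
bounded. Then \eqref{e:mean} becomes a real scalar equation for $\kappa$.
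By the intermediate value theorem it has a solution
$\kappa=|\gamma|\omega+O(\gamma^2)>0$. This is an eigenvalue of
$\cH(\omega,\gamma)$, and it is simple because $\eta$ determines $v$. Let
$\kappa(\omega)$ be the branch through it. By \eqref{e:slope2},
$\kappa'(\omega_*-\delta)>0$ for small $\gamma$.

We follow this branch for increasing $\omega\leq\omega_*+\delta$, as long
as $\kappa'\geq0$ and $\kappa\leq\delta$. On this interval $\kappa>0$,
and \eqref{e:slope2} and \eqref{e:coer} give
\[
c_0\|v\|_X^2\leq(C+|\gamma|^{-1})|\eta|^2.
\]
Thus $\eta\neq0$, and after normalizing $\eta=1$ we have the required
bound on $v$. Equation \eqref{e:mean} now yields
\[
\kappa=|\gamma|\omega+O(|\gamma|^{3/2})<3\omega_*|\gamma|<\delta.
\]
Moreover $\kappa'$ cannot vanish on this interval, by
Lemma~\ref{l:crit}~(i) and (S). Both constraints remain strict, so the
interval extends to $\omega_*+\delta$.
\end{Proof}

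\subsection{Two orthogonality relations}

\begin{Lemma}\label{l:orth}
Assume {\rm(S)}. Then $W$ is orthogonal to $E$. If, in addition, $W$ is a
multiple of $\Pi\phi$, then $\chi(D)W$ is orthogonal to $E$.
\end{Lemma}

\begin{Proof}
Take the solution in Lemma~\ref{l:pass} at $\omega=\omega_*$. For
$e\in E$ we find
\[
\ip We=\ip{(\cT(\omega_*,\gamma,\kappa)-\cT_0(\omega_*))v}e
=O(|\gamma|^{1/2}).
\]
Letting $\gamma\to0$ proves the first statement.

Now let $W$ be a multiple of $\Pi\phi$, and set
$\cB=m'(D)+2\omega_*D^{-2}$. By Lemma~\ref{l:sign}, the Hermitian forms
of $\cB$ and $D^{-1}$ can be diagonalized simultaneously on $E$. Thus $E$
has a basis of vectors $e$, each associated with a real number $s$, such
that
\begin{equation}\label{e:diag}
\ip{(\cB-sD^{-1})\tilde e}e=0,\qquad\forall\ \tilde e\in E.
\end{equation}
Fix such a pair $(e,s)$, and take the solution in Lemma~\ref{l:pass} at
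$\omega=\omega_*+s\gamma$. By \eqref{e:fred},
$\|v^\perp\|_X\leq C+C|\gamma|\|v\|_X\leq C$. Hence
$\ip vW=\ip{v^\perp}W$ is bounded, and \eqref{e:mean} gives the sharper
estimate $\kappa=-\gamma\omega_*+O(\gamma^2)$. By \eqref{e:taylor}, the
operator $\cT=\cT(\omega,\gamma,\kappa)$ satisfies
\begin{equation}\label{e:T2}
\cT=\cT_0(\omega)+\gamma\cB+O(\gamma^2)
=\cT_0(\omega_*)+\gamma(\cB-sD^{-1})+O(\gamma^2).
\end{equation}
Since $\cL DW=0$, we have $\cT_0(\omega)DW=-\omega W$. The function
$z=\omega v+DW$ therefore satisfies
\begin{equation}\label{e:z}
\cT z=\gamma\cB DW+O(\gamma^2),\qquad \|z\|_X\leq C|\gamma|^{-1/2}.
\end{equation}
Using \eqref{e:fred} again, we find $\|z^\perp\|_X\leq C|\gamma|^{1/2}$.
Then \eqref{e:diag} and \eqref{e:T2} give
\[
\ip{\cT z}e=\gamma\ip{(\cB-sD^{-1})z^\perp}e+O(\gamma^2\|z\|_X)
=O(|\gamma|^{3/2}).
\]
Comparing with \eqref{e:z} and letting $\gamma\to0$, we obtain
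\begin{equation}\label{e:second}
0=\ip{\cB DW}e=\ip{Dm'(D)W}e+2\ip W{\omega_*D^{-1}e}
=\ip{Dm'(D)W+2\cL W}e.
\end{equation}

Finally, integrating $\cL W'=0$ shows that $(m(D)+c-V_0)W-\frac12W^2$ is
constant. Consequently
\[
\Pi\cL W=(m(D)+c-V_0)W-\Pi(W^2)=-(m(D)+c-V_0)W.
\]
As $\ip We=0$, the identity \eqref{e:second} reduces to
$\ip{\chi(D)W}e=0$.
\end{Proof}

\subsection{Classification of the stable waves}

\begin{Proof}[Proof of Theorem~\ref{t:nec}]
Assume only that there is $\ell_0>0$ such that no $\cA(\ell,\gamma)$ with
$0<|\ell|<\ell_0$ has an unstable eigenvalue. Then the second alternative
in Lemma~\ref{l:alt} holds, and (S) holds for every $\omega_*>0$. By
Lemma~\ref{l:orth}, the even function $W$ is orthogonal to every
$E(\omega_*)$, so it is a multiple of $\Pi\phi$. Thus $f'(\phi)$ is an
affine function of $\phi$, which proves (i). The second part of
Lemma~\ref{l:orth} now applies, and shows in the same way that $\chi(D)W$
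is a multiple of $\Pi\phi$. If the degree is two, then $W\neq0$, and
$\Pi\phi$ is an eigenfunction of $\chi(D)$. This is (ii).
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:H}, Theorem~\ref{t:nec} applies. Suppose that $\phi$ is
stable and that $f$ is not affine on its range. Then $f$ has degree two
there. If $\nu\neq0$ in \eqref{e:bern}, then
\[
\chi'(k)=km''(k)-m'(k)
=-4k^3\int_0^\infty\tau^2e^{-\tau k^2}\,\nu(d\tau)<0,\qquad k>0.
\]
Hence $\phi=u_0+a\cos kx$ for a single $k$. But then $f(\phi)$ contains
the harmonic $\cos2kx$, which contradicts \eqref{e:prof}. Therefore
$\nu=0$.

Conversely, in case (i) the function $V$ is constant, and
$\cA(\ell,\gamma)$ is skew-adjoint. In case (ii), scalings and a Galilean
transformation reduce the spectral problem to that of a cnoidal wave of
the KP-II equation. For every such wave, Haragus, Li and Pelinovsky
\cite[Section 3]{HLP} proved that
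$\lambda\partial_x-\partial_x^2\cL-\ell^2$ is invertible in $C_b(\R)$
whenever $\Re\lambda>0$ and $\ell\neq0$. This excludes unstable
eigenvalues.
\end{Proof}

Outside the Bernstein class, the small waves already determine the
equation.

\begin{Corollary}\label{c:only}
Let $\sigma=-1$, let $m$ be strictly increasing on $(0,\infty)$, and
suppose that $f$ is not affine. Assume that for every $u_0\in\R$ and
$k>0$ the waves \eqref{e:small} are stable for a sequence
$\varepsilon\to0$. Then $f$ is a quadratic polynomial and
$m(k)=m(0)+\beta k^2$.
\end{Corollary}

\begin{Proof}
By Theorem~\ref{t:nec}, $f''$ is constant near every point where it does
not vanish. Being continuous, it is a nonzero constant. The relation
$(m(D)+c-V_0)W=\frac12\Pi(W^2)$ shows that the Fourier coefficients of
$W$ satisfy
\[
W_1\sim\frac{\varepsilon f''}2,\qquad
W_2\sim\frac{W_1^2}{2(m(2k)-m(k))},\qquad
W_3\sim\frac{W_1W_2}{m(3k)-m(k)}
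\]
as $\varepsilon\to0$. They are nonzero, so $\chi(k)=\chi(2k)=\chi(3k)$
for all $k>0$. The numbers $2^i3^j$, $i,j\in\Z$, are dense in
$(0,\infty)$, so $\chi$ is constant. Integrating this differential
equation for $m$ gives the result.
\end{Proof}

\section{Positive dispersion}\label{s:6}

We now take $\sigma=1$. When $m(k)=k^2$, a wave is determined up to
translation by its minimum $u_-$, its maximum $u_+$ and its speed $c$.
Indeed, if $F'=f$ and $F[\cdot,\cdot,\cdot]$ is the second divided
difference of $F$, integration of \eqref{e:prof} gives
\[
(\phi')^2=(\phi-u_-)(u_+-\phi)\big(2F[u_-,u_+,\phi]-c\big).
\]
The periodic waves are therefore parameterized by the connected open set
\[
\mathcal W=\Big\{(u_-,u_+,c)\in\R^3\;;\;u_-<u_+,\quad
c<2\min_{u_-\leq u\leq u_+}F[u_-,u_+,u]\Big\}.
\]
If $f$ is odd, we call a wave \emph{symmetric} when
$\phi(x+L/2)=-\phi(x)$. Then $b=0$, and at fixed $c$ the wave belongs to
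a family of symmetric waves $\phi(\cdot\,;a)$, with maximum $\phi(0;a)=a$
and period $L(a)$.

\begin{Theorem}\label{t:one}
Let $\sigma=1$.
\begin{enumerate}
\item Let $\phi$ satisfy {\rm(H)}. If $f$ is not affine on the range of
$\phi$ and $f'''\geq0$ there, then $\phi$ is unstable with respect to
periodic perturbations.
\item Let $m(k)=k^2$, and let $f$ be real-analytic and not affine. Then
the stable waves are contained in the zero set of a nonzero real-analytic
function on $\mathcal W$.
\item Let $m(k)=k^2$, and let $f$ be odd. Then a symmetric wave is stable
if and only if $L'(a)\geq0$.
\end{enumerate}
\end{Theorem}

For $f(u)=-u^{2p+1}$, $p\geq1$, the symmetric waves have $c<0$ and
\[
L(a)=4\int_0^1\Big(|c|(1-s^2)-\frac{a^{2p}}{p+1}(1-s^{2p+2})\Big)^{-1/2}ds,
\qquad 0<a^{2p}<|c|.
\]
This function is increasing, so all these waves are stable. The case
$\ell=0$ gives their spectral stability, for all Floquet exponents, as
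solutions of the generalized KdV equation \eqref{e:kdv}.

\subsection{Unstable waves}

The following lemma is a version of the criteria in \cite{RT1,HSS}.

\begin{Lemma}\label{l:neg}
Let $\sigma=1$ and assume {\rm(H)}. If $\ip{\cL h}h<0$ for some even
$h\in X$, then $\cA(\ell,0)$ has an unstable eigenvalue for some
$\ell\neq0$.
\end{Lemma}

\begin{Proof}
The operator $\cH(0,0)=D\cL D$ has a negative eigenvalue. It preserves
parity, and by (H) it is nonnegative on even functions. All
eigenfunctions for this eigenvalue are therefore odd, and satisfy
$\ip{Du}u=0$. We conclude by \eqref{e:slope} and Lemma~\ref{l:crit}~(i).
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{t:one}~(i)]
We use the test function $\phi''$, as Laugesen and Pugh \cite{LP} did for
thin films. Differentiating $\cL\phi'=0$ gives
$\cL\phi''=f''(\phi)(\phi')^2$, and hence
\[
\ip{\cL\phi''}{\phi''}=-\frac1{3L}\int_0^Lf'''(\phi)(\phi')^4\,dx\leq0.
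\]
If $\cL_+$ were nonnegative, we would have $\Pi\cL\phi''=0$. The function
$f''(\phi)(\phi')^2$ would then be constant. It vanishes at $x=0$, so $f$
would be affine on the range of $\phi$. Thus Lemma~\ref{l:neg} applies.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{t:one}~(ii)]
We take $\gamma=\pi/L$, which amounts to working with functions such that
$w(x+L)=-w(x)$. On the even and the odd functions of this type, $\cL$
reduces to the Neumann-Dirichlet and the Dirichlet-Neumann problem on
$(0,L/2)$. The lowest Dirichlet eigenvalue on this interval is $0$. By
strict interlacing, each of the two problems has exactly one negative
eigenvalue. On antiperiodic functions $D$ is invertible and reverses
parity. Hence $D\cL D$ has exactly one negative eigenvalue
$\kappa_{\rm e}$ on even functions and exactly one, $\kappa_{\rm o}$, on
odd functions, counted with multiplicity.

After rescaling the period to $1$, the coefficients of $D\cL D$ depend
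analytically on the point of $\mathcal W$. So do $\kappa_{\rm e}$ and
$\kappa_{\rm o}$, since each is simple in its parity class. If
$\kappa_{\rm e}\neq\kappa_{\rm o}$, then $\kappa_{\rm e}$ is a simple
eigenvalue of $D\cL D$ with an even eigenfunction. The corresponding
branch has zero slope at $\omega=0$, and the wave is unstable by
Lemma~\ref{l:crit}~(i).

It remains to check that $\kappa_{\rm e}-\kappa_{\rm o}$ is not
identically zero. Take the waves \eqref{e:small} with $f''(u_0)\neq0$.
First-order perturbation theory, with the unperturbed eigenfunctions
$\cos(kx/2)$ and $\sin(kx/2)$, gives
\[
\kappa_{\rm e,o}=-\frac3{16}k^4\pm\frac18k^2f''(u_0)\varepsilon
+O(\varepsilon^2).
\]
For quadratic $f$ this is the splitting found in \cite[Theorem 2]{H}.
\end{Proof}

\subsection{Stable waves}

Stability rests on the following property of Hill operators.

\begin{Lemma}\label{l:area}
Let $q$ be real, continuous and $P$-periodic. Assume that
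$Q(w)=\int_0^P(|w'|^2+q|w|^2)\,dx$ is nonnegative for all
$w\in H^1_{\rm loc}$ with $w(x+P)=-w(x)$. Let $u$ be smooth, with
\[
u(x+P)=e^{i\theta}u(x),\qquad \Im\int_0^Pu'\overline u\,dx=0,
\]
for some real $\theta$. Then $Q(u')\geq0$.
\end{Lemma}

\begin{Proof}
Set $w=u'$. If $w(x_0)=0$, the restriction of $w$ to $[x_0,x_0+P]$ has an
antiperiodic extension in $H^1_{\rm loc}$, so $Q(w)\geq0$. Otherwise
$w=re^{i\psi}$, with $r>0$ and $\psi'$ both $P$-periodic, and we may take
$\theta=\int_0^P\psi'$. Let $\Theta=\int_0^P|\psi'|$. If $\Theta\geq\pi$,
the function
\[
\tilde w(x)=r(x)\exp\Big(\frac{i\pi}\Theta\int_0^x|\psi'|\Big)
\]
is antiperiodic, and $Q(w)\geq Q(\tilde w)\geq0$.

We show that $\Theta<\pi$ is impossible. In that case $|\theta|<\pi$, and
for $x\leq\xi\leq x+P$ the angle
\[
\vartheta(x,\xi)=\psi(\xi)-\psi(x)-\frac\theta2
=\frac12\int_x^\xi\psi'-\frac12\int_\xi^{x+P}\psi'
\]
satisfies $|\vartheta|\leq\Theta/2<\pi/2$. From
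$(e^{i\theta}-1)u(x)=\int_x^{x+P}w$ we obtain
\[
2i\sin(\theta/2)\,u(x)\overline{w(x)}
=\int_x^{x+P}r(x)r(\xi)e^{i\vartheta(x,\xi)}\,d\xi.
\]
The right-hand side has positive real part. Hence
$\sin(\theta/2)\Im(u'\overline u)>0$ everywhere, which contradicts the
assumption on $u$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{t:one}~(iii)]
The function $V=f'(\phi)$ is even and has period $P=L/2$. On
$P$-antiperiodic functions, $\cL$ splits into the Dirichlet-Neumann and
the Neumann-Dirichlet problem on $(0,L/4)$. The first is nonnegative,
with ground state $\phi'$. For the second, consider $g=\partial_a\phi$,
which solves $\cL g=0$, $g(0)=1$, $g'(0)=0$. The second problem is
nonnegative if and only if $g$ has no zero in $(0,L/4)$. By Sturm's
separation theorem applied to $g$ and $\phi'$, the function $g$ has
exactly one zero in $(0,L/2)$. The condition is therefore $g(L/4)\geq0$.
Differentiating $\phi(L(a)/4;a)=0$ gives
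\[
g(L/4)=-\tfrac14\phi'(L/4)L'(a),\qquad\phi'(L/4)<0.
\]
Thus $\cL$ is nonnegative on $P$-antiperiodic functions if and only if
$L'(a)\geq0$.

If $L'(a)<0$, there is an even $P$-antiperiodic function $h$ with
$\ip{\cL h}h<0$. It is $L$-periodic with zero mean, so the wave is
unstable by Lemma~\ref{l:neg}.

Let $L'(a)\geq0$, and suppose that \eqref{e:H} has a nonzero solution
with $\Im\omega\neq0$ and $\ell\neq0$. Multiplied by $e^{i\gamma x}$,
these solutions form a finite-dimensional space on which translation by
$P$ acts unitarily. We choose an eigenvector $u$ of this translation.
Then
\[
\ip{\cL u'}{u'}-\omega\ip{Du}u=-\ell^2\ip uu.
\]
The imaginary part gives $\ip{Du}u=0$, and the real part then gives
$\ip{\cL u'}{u'}<0$. This contradicts Lemma~\ref{l:area} with $q=c-V$.
\end{Proof}

\section{Nonlinear instability}\label{s:7}

The passage to the nonlinear equation uses Grenier's method of high-order
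approximate solutions \cite{G}, which Rousset and Tzvetkov \cite{RT2}
applied to transverse instabilities.

\begin{Theorem}\label{t:nl}
Let $\sigma=\pm1$, and let $\phi$ be an unstable periodic wave. There
exist a torus $\mathbb T=(\R/NL\Z)\times(\R/L_y\Z)$, with $N$ a positive
integer, and $\delta>0$ with the following property. For all $s\geq0$ and
$\varepsilon>0$, there is a smooth solution $u$ of \eqref{e:kp} on
$\mathbb T\times[0,T]$, for some $T>0$, such that
\[
\|u(0)-\phi\|_{H^s(\mathbb T)}<\varepsilon,\qquad
\inf_\psi\|u(T)-\psi\|_{L^2(\mathbb T)}\geq\delta.
\]
The infimum is taken over all functions $\psi$ independent of $y$.
\end{Theorem}

\begin{Proof}
By continuity, $\cA(\ell,\gamma)$ has an eigenvalue $\lambda$ with
$\rho=\Re\lambda>0$ for some $\ell>0$ and some $\gamma\in(2\pi/NL)\Z$.
Let $w$ be an eigenfunction, and set $L_y=2\pi/\ell$. In the moving frame
we look for $u=\phi+v$, where $v$ has zero mean in $x$ for every $y$ and
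\begin{equation}\label{e:nl}
v_t=\cA v-\partial_x\big(f(\phi+v)-f(\phi)-f'(\phi)v\big),\qquad
\cA=\partial_x\cL+\sigma\partial_x^{-1}\partial_y^2.
\end{equation}
This is a scalar conservation law with an additional skew-adjoint Fourier
multiplier. The classical energy method (see \cite{IN}) gives local
smooth solutions for smooth data, and they continue as long as their
$H^3$-norm stays bounded.

Set $v_1=\Re(e^{\lambda t+i\ell y+i\gamma x}w)$. Its $L^2$-norm is a
positive multiple of $e^{\rho t}$, and it is orthogonal to the functions
independent of $y$. For $j\geq2$ we solve
\[
(\partial_t-\cA)v_j=-\partial_x\sum_{p=2}^j\frac{f^{(p)}(\phi)}{p!}
\sum_{j_1+\dots+j_p=j}v_{j_1}\cdots v_{j_p}.
\]
By induction, the right-hand side is a finite sum of terms
$t^ne^{\mu t+iq\ell y}g(x)$, with $\Re\mu=j\rho$, $q\in\Z$, and $g$
smooth with zero mean. The restriction $\cA_q$ of $\cA$ to the $q$th
transverse mode is a finite direct sum of operators $\cA(q\ell,\gamma')$,
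so its resolvent is meromorphic. For such a term, a solution is given by
\[
\mathop{\rm Res}_{z=\mu}\ \frac{n!\,e^{zt+iq\ell y}}{(z-\mu)^{n+1}}
(z-\cA_q)^{-1}g,
\]
and it is again a finite sum of terms of the same form. Summing and
taking the real part defines $v_j$. The function
$v^J=v_1+\dots+v_J$ solves \eqref{e:nl} up to a residual which is
$O(e^{J\rho t})$ as $t\to-\infty$, in every Sobolev norm.

Let $v$ be the solution of \eqref{e:nl} with $v(t_1)=v^J(t_1)$, and set
$r=v-v^J$. As long as $\|v^J\|_{H^4}\leq1$ and $\|r\|_{H^3}\leq1$, the
energy estimate gives
\[
\frac d{dt}\|r\|_{H^3}\leq C_0\|r\|_{H^3}+C_Je^{J\rho t},
\]
with $C_0$ independent of $J$. Fix $J\geq2$ with $J\rho>C_0$. Then
$\|r(t)\|_{H^3}\leq Ce^{J\rho t}$, with $C$ independent of $t_1$. Hence
there is $t_0<0$, independent of $t_1<t_0$, such that the solution exists
on $[t_1,t_0]$ and
\[
\|v(t_0)-v_1(t_0)\|_{L^2}\leq\delta:=\tfrac12\|v_1(t_0)\|_{L^2}.
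\]
The distance from $\phi+v(t_0)$ to the functions independent of $y$ is
then at least $\delta$. Since $v(t_1)\to0$ in every $H^s$ as
$t_1\to-\infty$, a translation in time completes the proof.
\end{Proof}

\section{Discussion}\label{s:8}

For periodic waves, the sign of the dispersion does not decide transverse
stability. The stability of the cnoidal waves for the KP-II equation
requires two exact cancellations. The first, that $f'(\phi)$ is affine in
$\phi$, reflects Galilean invariance. The second, that $km'(k)-2m(k)$ is
constant, selects the KdV dispersion. The resonance which detects their
failure occurs for $|\gamma|$ of order $\ell^2$. It is therefore not seen
by criteria restricted to co-periodic perturbations, such as that of
\cite{JZ}.

The classification is complete for the generalized KP-II equation. For
nonlocal dispersion it covers the single-crested waves. If (H) fails,
some co-periodic modes may have negative signature, and our argument
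gives no condition on their coupling to the mean mode. For the
generalized KP-I equation we have not determined the exceptional set in
Theorem~\ref{t:one}~(ii). In the stable examples found here, $f'(\phi)$
has a shorter period than $\phi$, and we do not know whether this is
necessary. Finally, Theorem~\ref{t:nl} concerns doubly periodic
perturbations. We have not proved nonlinear instability under
perturbations localized in the plane, nor nonlinear stability of the
waves in Theorem~\ref{t:one}~(iii).

\begin{thebibliography}{99}

\bibitem{APS} J.C. Alexander, R.L. Pego, R.L. Sachs. On the transverse
instability of solitary waves in the Kadomtsev-Petviashvili equation.
\emph{Phys. Lett. A} 226 (1997), 187--192.

\bibitem{BKP} Bhavna, A. Kumar, A.K. Pandey. Transverse spectral
instability in generalized Kadomtsev-Petviashvili equation.
\emph{Proc. R. Soc. A} 478 (2022).

\bibitem{CFWX} R.M. Chen, L. Fan, X. Wang, R. Xu. Spectral analysis of
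periodic $b$-KP equation under transverse perturbation.
arXiv:2401.07460.

\bibitem{EW} M. Ehrnstr\"om, E. Wahl\'en. On Whitham's conjecture of a
highest cusped wave for a nonlocal dispersive equation. \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 1603--1637.

\bibitem{G} E. Grenier. On the nonlinear instability of Euler and Prandtl
equations. \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.

\bibitem{HSS} S. Hakkaev, M. Stanislavova, A. Stefanov. Transverse
instability for periodic waves of KP-I and Schr\"odinger equations.
\emph{Indiana Univ. Math. J.} 61 (2012), 461--492.

\bibitem{H} M. Haragus. Transverse spectral stability of small periodic
traveling waves for the KP equation. \emph{Stud. Appl. Math.} 126 (2011),
157--185; arXiv:1004.2183.

\bibitem{HLP} M. Haragus, J. Li, D.E. Pelinovsky. Counting unstable
eigenvalues in Hamiltonian spectral problems via commuting operators.
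\emph{Comm. Math. Phys.} 354 (2017), 247--268; arXiv:1609.05125.

\bibitem{HJ} V.M. Hur, M.A. Johnson. Stability of periodic traveling
waves for nonlinear dispersive equations. \emph{SIAM J. Math. Anal.} 47
(2015), 3528--3554.

\bibitem{IN} R.J. I\'orio, W.V.L. Nunes. On equations of KP-type.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 128 (1998), 725--743.

\bibitem{JZ} M.A. Johnson, K. Zumbrun. Transverse instability of periodic
traveling waves in the generalized Kadomtsev-Petviashvili equation.
\emph{SIAM J. Math. Anal.} 42 (2010), 2681--2702.

\bibitem{KP} B.B. Kadomtsev, V.I. Petviashvili. On the stability of
solitary waves in weakly dispersing media. \emph{Sov. Phys. Dokl.} 15
(1970), 539--541.

\bibitem{K} T. Kato. \emph{Perturbation Theory for Linear Operators}.
Second edition, Springer, 1976.

\bibitem{KM} R. Koll\'ar, P.D. Miller. Graphical Krein signature theory
and Evans-Krein functions. \emph{SIAM Rev.} 56 (2014), 73--123.

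\bibitem{KSF} E.A. Kuznetsov, M.D. Spector, G.E. Fal'kovich. On the
stability of nonlinear waves in integrable models. \emph{Physica D} 10
(1984), 379--386.

\bibitem{LP} R.S. Laugesen, M.C. Pugh. Linear stability of steady states
for thin film and Cahn-Hilliard type equations. \emph{Arch. Ration. Mech.
Anal.} 154 (2000), 3--51.

\bibitem{MT} T. Mizumachi, N. Tzvetkov. Stability of the line soliton of
the KP-II equation under periodic transverse perturbations.
\emph{Math. Ann.} 352 (2012), 659--690.

\bibitem{RT1} F. Rousset, N. Tzvetkov. A simple criterion of transverse
linear instability for solitary waves. \emph{Math. Res. Lett.} 17 (2010),
157--169.

\bibitem{RT2} F. Rousset, N. Tzvetkov. Transverse nonlinear instability
for two-dimensional dispersive models. \emph{Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 26 (2009), 477--496.

\bibitem{ZS} V.E. Zakharov, E.I. Schulman. Degenerative dispersion laws,
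motion invariants and kinetic equations. \emph{Physica D} 1 (1980),
192--202.

\end{thebibliography}

\end{document}
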